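\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ksn}{\mbox{$k$-SN}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SN}{\mathtt{SN}}
\newcommand{\PR}{\mathtt{PRUNE}}
\newcommand{\AP}{\mathtt{APPROX}}

\title{A polylogarithmic approximation for the\\
$\lambda$-edge-connected $k$-Steiner network problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-Steiner network problem, the input is a graph with edge costs, a root, a set of terminals, and integers $k$ and $\lambda$. The task is to find a cheapest subgraph in which at least $k$ terminals have $\lambda$ edge-disjoint paths to the root each. The case $\lambda=1$ is the $k$-minimum spanning tree problem. Polylogarithmic approximations have been known for $\lambda=2$ since 2008 but, to our knowledge, for no larger~$\lambda$. We give a deterministic $O(\lambda^3\log^2 n\log\log n)$-approximation for every~$\lambda$. We also show that, under the Small-Set Expansion Hypothesis, no fixed $\lambda\ge3$ admits a constant factor. The algorithm rests on a theorem that extracts a small $\lambda$-connected network from a large one at nearly proportional cost. For $\lambda=3$, the loss in this theorem is optimal up to a factor $O(\log\log n)$.
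\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

Two common extensions of the Steiner tree problem are to ask that the network survive edge failures, and to let the designer choose which terminals to connect. Each has a $2$-approximation on its own. Much less is known when they are combined.

We study the combination, which we call the \emph{$k$-Steiner network problem} (\ksn). An instance has an undirected graph $G=(V,E)$ with non-negative edge costs~$c_e$, a root~$r$, a set $R\subseteq V\setminus\{r\}$ of $\ell$ terminals, and positive integers $k$ and~$\lambda$. A subgraph \emph{serves} a terminal $v$ if it contains $\lambda$ edge-disjoint paths from $v$ to~$r$. We look for a subgraph of minimum cost that serves at least $k$ terminals. Costs need not be metric, and each edge can be bought only once. Parallel edges are allowed, and we write $n=|V|+|E|$. For simple graphs, our asymptotic bounds also hold with $n=|V|$. The unrooted version, which asks for $k$ pairwise $\lambda$-edge-connected terminals, is solved by trying each terminal as the root.

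\subsection{Related works}

When $k=\ell$, the problem is a case of survivable network design, and Jain's algorithm gives factor~$2$~\cite{Jain}. When $\lambda=1$, it is the $k$-minimum spanning tree problem ($k$-MST). Garg's factor~$2$ for $k$-MST~\cite{Garg} has recently been lowered to $1.94281$~\cite{kMST}.

The extension of $k$-MST to higher connectivity was proposed by Lau, Naor, Salavatipour and Singh~\cite{LNSS}. For $\lambda=2$, they gave an $O(\log n\log k)$-approximation. Independently, Chekuri and Korula~\cite{CK} obtained factor $O(\log\ell\log k)$, even for vertex connectivity. Both algorithms first round a linear program to find a network with low cost per terminal, and then prune this network if it serves too many terminals. The pruning steps are specific to $\lambda=2$: one uses nowhere-zero $6$-flows, and the other merges cycles of low density. Gupta, Krishnaswamy and Ravi~\cite{GKR} gave another polylogarithmic algorithm for $\lambda=2$, based on tree embeddings.

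In the formulation of Lau et al., called the $(k,\lambda)$-subgraph problem, the whole output graph must be $\lambda$-edge-connected. For $\lambda\le2$ this makes no difference. For larger $\lambda$ it is a different problem, because \ksn{} follows the convention of survivable network design and requires nothing of the vertices that are only passed through. The $(k,\lambda)$-subgraph problem is related to densest $k$-subgraph when $\lambda$ is large~\cite{LNSS}, and has a constant factor when costs are metric~\cite{SS}.

Terminals are also selected in group connectivity problems. Chen, Laekhanukit, Liao and Zhang~\cite{CLLZ} gave a $\mathrm{poly}(\lambda,\log n)$-approximation for the case in which the $\lambda$ paths may end at different vertices of a group. This does not apply to \ksn, where all the paths must reach the same terminal. The group problem with that restriction was treated on graphs of low treewidth by Chalermsook et al.~\cite{CDELV}.

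Buying the $k$ cheapest single-terminal solutions gives factor $k$ for every~$\lambda$. We know of no previous polylogarithmic approximation for \ksn{} in general graphs, even for $\lambda=3$.

\subsection{Our results}

We give a deterministic $O(\lambda^3\log^2n\log\log n)$-approximation for \ksn{} (Theorem~\ref{thm:main}). Its running time is polynomial even if $\lambda$ is part of the input. The same factor holds when terminals have profits that must reach a quota and penalties that are paid if they are not served.

The central step is a pruning theorem for arbitrary connectivity (Theorem~\ref{thm:split} and Lemma~\ref{lem:prune}). Suppose that a network $H$ serves a set of terminals, each of which can be served alone at cost at most~$D$. Then, for every $m$, a $1/m$ fraction of these terminals can be served at cost
\[
O(\lambda^3\log n\log\log n)\cdot\frac{c(H)}{m}+O(\lambda)\cdot D .
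\]

We complement the algorithm with lower bounds. Under the Small-Set Expansion Hypothesis, there is no constant-factor approximation for any fixed $\lambda\ge3$ (Theorem~\ref{thm:hard}). Unconditionally, and already for $\lambda=3$, pruning must lose a factor $\Omega(\log n)$, and the natural linear program has integrality gap $\Omega(\log n)$ (Propositions~\ref{prop:prune} and~\ref{prop:lp}).

\subsection{Algorithm's overview}

As in~\cite{CK,LNSS}, we solve a linear program and divide the terminals into $O(\log\ell)$ classes by their fractional values. Scaling the solution and applying Jain's algorithm gives, for the class of values close to $1/m$, a network $H$ that serves the entire class at $O(m)$ times the fractional cost. We need only a $1/m$ fraction of the class, so $H$ has to be pruned.

The pruning procedure is short. We list the terminals along a tour of a spanning tree of~$H$, cut the list into $m$ groups, run Jain's algorithm on each group, and keep the cheapest result. The work lies in showing that the $m$ networks cost little more than $H$ in total. The obstacle is that a group is not $\lambda$-connected within its own part of~$H$. If $H$ is a long cycle and $\lambda=2$, each group needs the whole cycle or a new connection to the root. If $H$ is a cubic expander and $\lambda=3$, each terminal needs paths of logarithmic length through the territory of other groups.

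We handle both phenomena with two lemmas. The first gives each edge of $H$ a \emph{height}, so that the heights have small sum and the edges of height at most~$t$ form a graph $H_t$ with the following property: whenever a vertex has $\lambda$ edge-disjoint paths to a set, it has such paths of total cost at most~$t$. The proof applies region growing to the dual of a minimum-cost flow. The region growing estimate is that of Seymour~\cite{Seymour} and Even, Naor, Rao and Schieber~\cite{ENRS}. Its use with a different metric for each region is due to Guruganesh, Sanit\`a and Swamy~\cite{GSS}, who studied multiroute cuts.

The second lemma concerns a fixed~$t$. In each group, choose a minimal set of representatives to which all the other members have $\lambda$ edge-disjoint paths in~$H_t$. We show that the total number of representatives is $O(\lambda)$ per group plus $O(\lambda^2)$ per edge missing from~$H_t$. The reason is that the groups lie on nearly edge-disjoint subtrees, so few of them cross any small cut. Doubling $t$ repeatedly, and connecting old representatives to new ones, produces the required networks. Heights and representatives appear only in the analysis.

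\subsection{Text organization}

Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:heights} constructs the heights, and Section~\ref{sec:prune} proves the pruning theorem. The approximation algorithm is given in Section~\ref{sec:approx} and the lower bounds in Section~\ref{sec:lower}, with two proofs left to Appendix~\ref{app}. Section~\ref{sec:final} lists some open questions.

\section{Definitions and preliminaries}\label{sec:prelim}

For a graph $K$ and $S\subseteq V(K)$, let $\delta_K(S)$ be the set of edges of $K$ with exactly one end in~$S$, and let $d_K(S)=|\delta_K(S)|$. We write $c(K)$ for the total cost of the edges of~$K$, and $x^+$ for $\max\{x,0\}$. We assume $n\ge4$ and set
\[
\gamma=\ln\log_2(4n),\qquad \sigma=\gamma\ln(4n)=O(\log n\log\log n).
\]

Let $A\subseteq V(K)$. A \emph{fan} from a vertex $v\notin A$ to $A$ is a union of $\lambda$ edge-disjoint paths that start at $v$ and end in~$A$. The paths may share their last vertex. We say that $v$ is \emph{linked} to $A$ in $K$ if $v\in A$ or $K$ contains a fan from $v$ to~$A$. By Menger's theorem, this holds if and only if $d_K(S)\ge\lambda$ for every $S$ with $v\in S\subseteq V(K)\setminus A$. A set $A$ is \emph{independent} in $K$ if no $a\in A$ is linked to $A\setminus\{a\}$.

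The next two facts are standard.

\begin{lemma}\label{lem:trans}
If $v$ is linked to $A$ in $K$, and every vertex of $A$ is linked to $A'$ in~$K$, then $v$ is linked to $A'$ in~$K$.
\end{lemma}

\begin{proof}
Let $v\in S\subseteq V(K)\setminus A'$. If $S$ misses $A$, the first hypothesis gives $d_K(S)\ge\lambda$. Otherwise, the second one does.
\end{proof}

\begin{lemma}\label{lem:disjoint}
If $A$ is independent in $K$, then there are pairwise disjoint sets $S_a$, for $a\in A$, with $a\in S_a$ and $d_K(S_a)<\lambda$.
\end{lemma}

\begin{proof}
Let $S_a$ be an inclusion-wise minimal set with $S_a\cap A=\{a\}$ and $d_K(S_a)<\lambda$. For $a\ne b$, we have
\[
d_K(S_a\setminus S_b)+d_K(S_b\setminus S_a)\le d_K(S_a)+d_K(S_b)<2\lambda .
\]
Hence one of the terms on the left is less than~$\lambda$. If $S_a$ and $S_b$ intersected, this would contradict minimality.
\end{proof}

For $U\subseteq R$, let $f(U)$ be the minimum cost of a subgraph of $G$ that serves all of~$U$, or infinity if there is none. We abbreviate $f(\{v\})$ to $f(v)$. This value can be computed by a minimum-cost flow.

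\begin{theorem}[Jain~\cite{Jain}]\label{thm:jain}
There is a polynomial-time algorithm $\SN(U)$ that returns a subgraph serving $U$, if one exists. Its cost is at most $2\sum_e c_ex_e$ for every $x\in[0,1]^E$ such that $\sum_{e\in\delta_G(S)}x_e\ge\lambda$ for all $S\subseteq V\setminus\{r\}$ meeting~$U$. In particular, the cost is at most $2f(U)$.
\end{theorem}

\begin{theorem}[Gomory and Hu~\cite{GH}; see {\cite[Section 15.4]{Schrijver}}]\label{thm:gh}
Let $K$ be a graph and $\emptyset\neq U\subseteq V(K)$. There are a tree on $U$ and a partition $(B_u)_{u\in U}$ of $V(K)$, with $u\in B_u$, such that for each tree edge $uu'$, the union of the sets $B_v$ on one side of this edge defines a minimum cut of $K$ separating $u$ from~$u'$.
\end{theorem}

\section{Decomposing a network}\label{sec:heights}

The following parameter plays the role that the diameter has when $\lambda=1$.

\begin{definition}
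The \emph{width} $\omega(K)$ of a subgraph $K$ of $G$ is the least $t\ge0$ with the following property. For all $A\subseteq V(K)$ and $v\in V(K)\setminus A$, if $K$ contains a fan from $v$ to~$A$, then it contains one of cost at most~$t$.
\end{definition}

The width may grow when edges are deleted. The width of a vertex-disjoint union of graphs is the largest of their widths. Given a function $h$ on the edges of $K$ and $t\ge0$, we denote by $K_t$ the spanning subgraph of $K$ formed by the edges with $h(e)\le t$. Our aim is to choose $h$ with small sum so that $\omega(K_t)\le t$ for all~$t$.

\subsection{Cutting a graph of positive width}

We first extract a chain of cuts from an expensive fan. For a function $\psi$ on $V(K)$ and an edge $e=uu'$, write $\Delta_e=|\psi(u)-\psi(u')|$. For real~$\theta$, write $S_\theta=\{u:\psi(u)<\theta\}$ and
\[
d(\theta)=d_K(S_\theta),\qquad
g(\theta)=\sum_{e\in\delta_K(S_\theta)}\min\{1,c_e/\Delta_e\}.
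\]

\begin{lemma}\label{lem:levels}
If $\omega(K)>0$, then there are $L>0$, a function $\psi\colon V(K)\to[0,L]$ and a non-negative step function $\mu$ on $(0,L)$ such that
\[
\int_0^L\mu(\theta)\,d\theta\ge\omega(K),
\]
and such that $d(\theta)\ge\lambda$ and $\mu(\theta)\,d(\theta)\le\lambda\, g(\theta)$ for every $\theta\in(0,L)$.
\end{lemma}

\begin{proof}
Choose $v$ and $A$ whose cheapest fan in $K$ costs $\omega(K)$. This is the minimum cost of a flow of value $\lambda$ from $v$ to $A$ with unit capacities. By linear programming duality, there is $\psi$ with $\psi(v)=0$ and with a common value $L$ on~$A$ such that
\[
\omega(K)=\lambda L-\sum_{e\in E(K)}(\Delta_e-c_e)^+ .
\]
As $\omega(K)>0$, we have $L>0$. Truncating $\psi$ to $[0,L]$ increases no~$\Delta_e$, so we may assume that the optimal dual solution $\psi$ takes values in $[0,L]$. For $\theta\in(0,L)$, the set $S_\theta$ contains $v$ and misses~$A$, and so $d(\theta)\ge\lambda$.

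Let $b(\theta)=d(\theta)-g(\theta)\ge0$. An edge $e$ with $\Delta_e>0$ lies in $\delta_K(S_\theta)$ for $\theta$ in an interval of length~$\Delta_e$, and it contributes $1-\min\{1,c_e/\Delta_e\}$ to $b$ there. Thus $\int_0^Lb=\sum_e(\Delta_e-c_e)^+$, which gives $\int_0^L(\lambda-b)=\omega(K)$. Define $\mu=(\lambda-b)^+$. The last inequality of the lemma is trivial where $\mu=0$. Elsewhere,
\[
\mu d=(\lambda-b)(g+b)=\lambda g-b\,(d-\lambda)\le\lambda g. \qedhere
\]
\end{proof}

Now fix a subgraph $H$ of $G$ with $c(H)>0$. Let $\eta=c(H)/|E(H)|$, and give each edge of $H$ the weight $w_e=c_e+\eta$. Then $w(H)=2c(H)$ and $2w(H)/\eta\le4n$. Define $\phi(0)=0$ and $\phi(z)=z\ln(2z/\eta)$ for $z\ge\eta/2$. On this domain, $\phi$ is non-negative and non-decreasing.

\begin{lemma}\label{lem:cut}
Let $K\subseteq H$ have positive width. There is a non-empty proper subset $S$ of $V(K)$ such that
\[
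\omega(K)\,d_K(S)\le2\lambda\gamma\,\bigl(\phi(w(K))-\phi(w(K[S]))-\phi(w(K-S))\bigr).
\]
\end{lemma}

\begin{proof}
Take $\psi$, $L$ and $\mu$ from Lemma~\ref{lem:levels}, and write $w=w(K)$. For $\theta\in(0,L)$, define
\[
\vol(\theta)=w(K[S_\theta])+
\sum_{\substack{e=uu'\in\delta_K(S_\theta)\\ u\in S_\theta}}
\left(\frac\eta2+c_e\,\frac{\theta-\psi(u)}{\Delta_e}\right).
\]
This function is non-decreasing and piecewise linear, with finitely many jumps. Away from its breakpoints, its slope is at least $g(\theta)$. Each term of the sum lies between $\eta/2$ and $w_e-\eta/2$, and the sum is not empty. Hence
\begin{equation}\label{eq:vol}
\vol(\theta)\ge w(K[S_\theta])+\eta/2,\qquad
w-\vol(\theta)\ge w(K-S_\theta)+\eta/2 .
\end{equation}

Let $z(\theta)=\min\{\vol(\theta),w-\vol(\theta)\}$, which lies in $[\eta/2,w/2]$. The range $(0,L)$ splits into at most two intervals, on each of which $z$ is monotone with slope at least $g$ in absolute value. Changing variables on each interval, we get
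\[
\int_0^L\frac{g(\theta)\,d\theta}{z(\theta)\ln(w/z(\theta))}
\le2\int_{\eta/2}^{w/2}\frac{dz}{z\ln(w/z)}
=2\ln\log_2(2w/\eta)\le2\gamma .
\]
Since $\mu d\le\lambda g$ and $\int\mu\ge\omega(K)$, some $\theta$ satisfies
\[
\omega(K)\,d(\theta)\le2\lambda\gamma\,z(\theta)\ln(w/z(\theta)).
\]
Let $S=S_\theta$ and $z=z(\theta)$. By~\eqref{eq:vol} and the monotonicity of~$\phi$,
\begin{align*}
\phi(w)-\phi(w(K[S]))-\phi(w(K-S))
&\ge\phi(w)-\phi(z)-\phi(w-z)\\
&=z\ln\frac wz+(w-z)\ln\frac w{w-z}\ \ge\ z\ln\frac wz . \qedhere
\end{align*}
\end{proof}

\subsection{Assigning heights}

Applying Lemma~\ref{lem:cut} recursively handles all scales at once.

\begin{lemma}\label{lem:heights}
For every subgraph $H$ of $G$, there is $h\colon E(H)\to\mathbb R_{\ge0}$ such that $\sum_eh(e)\le4\lambda\sigma\,c(H)$ and $\omega(H_t)\le t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If $c(H)=0$, take $h=0$. Otherwise, we show by induction on $|V(K)|$ that each $K\subseteq H$ has heights of sum at most $2\lambda\gamma\,\phi(w(K))$ with $\omega(K_t)\le t$ for all~$t$. This suffices, because $\phi(w(H))\le2c(H)\ln(4n)$.

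If $\omega(K)=0$, take $h=0$. If not, let $S$ be given by Lemma~\ref{lem:cut}, and let $h'$ combine the heights obtained by induction for $K[S]$ and $K-S$. Define $h(e)=\omega(K)$ on $\delta_K(S)$, and $h(e)=\min\{h'(e),\omega(K)\}$ on the other edges. Lemma~\ref{lem:cut} gives the bound on the sum. If $t\ge\omega(K)$, then $K_t=K$, whose width is at most~$t$. If $t<\omega(K)$, then $K_t$ is the disjoint union of the graphs $(K[S])_t$ and $(K-S)_t$ defined by~$h'$, and both have width at most~$t$.
\end{proof}

\section{Pruning a network}\label{sec:prune}

Let $H$ be a subgraph of $G$ that serves a set $U\subseteq R$. By Lemma~\ref{lem:trans}, any two vertices of $U$ are linked to each other in~$H$. Thus every cut of $H$ that separates two vertices of $U$ has at least $\lambda$ edges.

\begin{definition}
Subsets $U_1,\dots,U_m$ of $U$ form a \emph{grouping} in $H$ if there are connected subgraphs $T_1,\dots,T_m$ of $H$ such that $U_i\subseteq V(T_i)$ for all~$i$, and each edge of $H$ belongs to at most two of the~$T_i$.
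\end{definition}

\subsection{Counting representatives}

Deleting a single edge from a cycle destroys the $2$-edge-connectivity of every pair of vertices. Even so, two representatives suffice for each arc of the resulting path. The next lemma extends this observation to arbitrary networks.

\begin{lemma}\label{lem:count}
Let $U_1,\dots,U_m$ be a grouping in $H$, and let $H'$ be obtained from $H$ by deleting a set $X$ of $\rho$ edges. If each $A_i\subseteq U_i$ is independent in~$H'$, then
\[
\sum_{i=1}^m|A_i|\le2\lambda\,(m+16\lambda\rho).
\]
\end{lemma}

\begin{proof}
We may assume $U\neq\emptyset$. Apply Theorem~\ref{thm:gh} to $H'$ and~$U$. Contract every tree edge whose cut has at least $\lambda$ edges, and merge the corresponding sets. The nodes of the resulting tree are sets, which we call \emph{bags}, that partition~$V(H)$. Each bag meets~$U$, and each tree edge defines a cut with at most $\lambda-1$ edges of~$H'$. By Lemma~\ref{lem:trans}, vertices of $U$ in the same bag are linked to each other in~$H'$. Therefore, each $A_i$ has at most one vertex in each bag. If there is only one bag, we are done, so assume that there are more.

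\emph{Reducing the tree.} Call a bag \emph{special} if it contains an end of an edge of~$X$ or has degree at least three in the tree. At most $2\rho$ bags are of the first kind. They include every leaf~$B$, since $B$ separates two vertices of $U$ and so $d_H(B)\ge\lambda>d_{H'}(B)$. A tree has fewer nodes of degree at least three than leaves, so at most $4\rho$ bags are special. The other bags have degree two. Merge each maximal path of them into one set, called a \emph{corridor}. We obtain a tree $\mathcal T$ with at most $8\rho$ edges. Its nodes, which we call \emph{parts}, are the special bags and the corridors.

\emph{Each $A_i$ has at most $2\lambda$ vertices in each part.} Only a corridor $P$ needs an argument. The two tree edges at $P$ show that $d_{H'}(P)\le2\lambda-2$. Let $(S_a)_{a\in A_i}$ be the disjoint sets given by Lemma~\ref{lem:disjoint} in~$H'$, and let $a\in A_i\cap P$. The set $S_a\cap P$ contains $a$ and misses the leaf bags, so it separates two vertices of~$U$. No edge of $X$ has an end in~$P$, and thus
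\[
d_{H'}(S_a\cap P)=d_H(S_a\cap P)\ge\lambda>d_{H'}(S_a).
\]
It follows that some edge of $H'$ joins $S_a\cap P$ to $S_a\setminus P$. This edge lies in $\delta_{H'}(P)$ and has both ends in~$S_a$. As the sets $S_a$ are disjoint, different vertices $a$ give different edges. Hence $|A_i\cap P|\le2\lambda-2$.

\emph{At most $m+16\lambda\rho$ pairs $(i,P)$ have $A_i\cap P\ne\emptyset$.} Let $T_1,\dots,T_m$ be the subgraphs of the grouping. The graphs $T_i-X$ have at most $m+2\rho$ components in total. A component that meets $q$ parts has an edge in at least $q-1$ of the cuts defined by the edges of~$\mathcal T$. Each such cut has at most $\lambda-1$ edges of~$H'$, and each of these edges lies in at most two components. The number of pairs is therefore at most
\[
m+2\rho+2(\lambda-1)\cdot8\rho\le m+16\lambda\rho .
\]
Multiplying the last two bounds proves the lemma.
\end{proof}

\subsection{Bounding the cost of the groups}

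We now combine Lemmas~\ref{lem:heights} and~\ref{lem:count}.

\begin{theorem}\label{thm:split}
Suppose that $H$ serves $U$, and that $f(v)\le D$ for every $v\in U$. Then every grouping $U_1,\dots,U_m$ in $H$ satisfies
\[
\sum_{i=1}^mf(U_i)\le512\,\lambda^3\sigma\,c(H)+9\lambda mD .
\]
\end{theorem}

\begin{proof}
Take heights $h$ from Lemma~\ref{lem:heights}. Let $q=\lceil\log_2n\rceil$ and, for $s=0,\dots,q$, let $t_s=2^{s-q}D$. Denote by $\rho_s$ the number of edges of $H$ with $h(e)>t_s$. Summing geometric series gives
\begin{equation}\label{eq:sums}
\sum_{s=0}^qt_s\le2D,\qquad
\sum_{s=0}^qt_s\rho_s\le2\sum_eh(e)\le8\lambda\sigma\,c(H).
\end{equation}

Fix $i$ and put $A_i^{-1}=U_i$. For $s=0,\dots,q$, let $A_i^s$ be an inclusion-wise minimal subset of $A_i^{s-1}$ to which every vertex of $A_i^{s-1}$ is linked in~$H_{t_s}$. This set is independent in $H_{t_s}$. Indeed, if some $a\in A_i^s$ were linked to $A_i^s\setminus\{a\}$, then Lemma~\ref{lem:trans} would allow us to remove it.

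Build a subgraph for $U_i$ as follows. For each $s$ and each $v\in A_i^{s-1}\setminus A_i^s$, buy a fan from $v$ to $A_i^s$ of cost at most~$t_s$. It exists because $\omega(H_{t_s})\le t_s$. For each $v\in A_i^q$, buy a subgraph of $G$ of cost at most $D=t_q$ that serves~$v$. By Lemma~\ref{lem:trans}, the union serves all of~$U_i$. Since $nt_0\le D$ and $t_s=2t_{s-1}$,
\[
f(U_i)\le nt_0+\sum_{s=1}^qt_s|A_i^{s-1}|+t_q|A_i^q|
\le D+2\sum_{s=0}^qt_s|A_i^s| .
\]
Sum over $i$, and apply Lemma~\ref{lem:count} with $H'=H_{t_s}$ for each~$s$. By~\eqref{eq:sums},
\begin{align*}
\sum_{i=1}^mf(U_i)
&\le mD+4\lambda\sum_{s=0}^qt_s\,(m+16\lambda\rho_s)\\
&\le(8\lambda+1)\,mD+512\,\lambda^3\sigma\,c(H). \qedhere
\end{align*}
\end{proof}

\subsection{The pruning algorithm}

The procedure $\PR(H,U,a,m)$ receives a subgraph $H$ that serves~$U$, non-negative terminal weights~$a_v$, and a positive integer~$m$. We write $a(U)$ for the total weight of~$U$. The procedure orders the terminals along a tour and represents them by consecutive intervals whose lengths are their weights. It then forms one group for each of $m$ equal portions of the total length. The steps are listed in Algorithm~\ref{alg:prune}.

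\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\PR(H,U,a,m)$}\label{alg:prune}
Discard from $U$ the terminals of weight zero\;
\lIf{$U=\emptyset$}{\Return{\textnormal{the empty subgraph}}}
Take a spanning tree of the component of $r$ in $H$, and a closed walk from $r$ that traverses each of its edges twice\;
Let $u_1,u_2,\dots$ be the vertices of $U$ in order of first visit\;
Give $u_j$ the interval $I_j=\bigl[\sum_{j'<j}a_{u_{j'}},\ \sum_{j'\le j}a_{u_{j'}}\bigr)$\;
\For{$i\gets1,\dots,m$}{
  $U_i\gets\bigl\{u_j: I_j\text{ meets }[(i-1)\,a(U)/m,\ i\,a(U)/m)\bigr\}$\;
}
\Return{\textnormal{the cheapest of $\SN(U_1),\dots,\SN(U_m)$}}
\end{algorithm}

\begin{lemma}\label{lem:prune}
Suppose that $f(v)\le D$ for all $v\in U$. Then $\PR(H,U,a,m)$ returns a subgraph that serves terminals of total weight at least $a(U)/m$ and has cost at most
\[
1024\,\lambda^3\sigma\,\frac{c(H)}m+18\lambda D .
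\]
Its running time is polynomial in $m$ and the size of the input.
\end{lemma}

\begin{proof}
The intervals of the terminals of $U_i$ cover a portion of length $a(U)/m$, so $a(U_i)\ge a(U)/m$. Each $U_i$ consists of consecutive terminals, and its last terminal comes no later than the first terminal of~$U_{i+1}$. Let $T_i$ be the subgraph traced by the walk between the first visits to the first and last terminals of~$U_i$. These pieces of the walk have no step in common, so each edge lies in at most two of the~$T_i$. Thus $U_1,\dots,U_m$ is a grouping. By Theorem~\ref{thm:jain}, the output costs at most $\frac2m\sum_if(U_i)$, and Theorem~\ref{thm:split} bounds this sum.
\end{proof}

\section{The polylogarithmic approximation}\label{sec:approx}

We solve a more general problem. Each terminal has a profit $p_v\ge0$ and a penalty $\pi_v\ge0$, and a quota $Q$ is given. For a subgraph~$F$, let $\bar\pi(F)$ be the total penalty of the terminals that $F$ does not serve. We minimize $c(F)+\bar\pi(F)$ over the subgraphs $F$ that serve terminals of total profit at least~$Q$. The instance is assumed to be feasible, and $\opt$ denotes its optimal value. \ksn{} is the case of unit profits, zero penalties and $Q=k$.

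\subsection{Rounding a fractional solution}

For $D\ge0$, let $\mathrm{LP}(D)$ be the following program in the variables $x\in[0,1]^E$ and $y\in[0,1]^R$:
\begin{align*}
\text{minimize}\quad&\sum_{e\in E}c_ex_e+2\sum_{v\in R}\pi_v(1-y_v)\\
\text{subject to}\quad
&\sum_{e\in\delta_G(S)}\min\{x_e,y_v\}\ge\lambda y_v
&&\text{for }v\in R,\ v\in S\subseteq V\setminus\{r\},\\
&\sum_{v\in R}p_vy_v\ge Q,\\
&y_v=0&&\text{for }v\in R\text{ with }f(v)>D .
\end{align*}
The first family of constraints says that $v$ can send a flow of value $\lambda y_v$ to~$r$ in which the flow on each edge $e$ is at most $x_e$ and at most~$y_v$. With flow variables, it becomes a linear program of polynomial size. The coefficient $2$ on the penalties will absorb the terms that depend on~$D$. We abbreviate $\sum_ec_ex_e$ to $c(x)$.

\begin{lemma}\label{lem:round}
There is an integer $\beta=O(\lambda^3\log^2n\log\log n)$, depending only on $\lambda$ and~$n$, with the following property. Given a feasible solution $(x,y)$ of $\mathrm{LP}(D)$ and non-negative terminal weights~$a$, one can find in polynomial time a subgraph of cost at most $\beta\,(c(x)+D)$ that serves terminals of total weight at least $\sum_va_vy_v$.
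\end{lemma}

\begin{proof}
Let $J=\lceil\log_2\ell\rceil$. For $j=0,\dots,J-1$, let
\[
R_j=\{v\in R:2^{-j-1}<y_v\le2^{-j}\}.
\]
If $S\subseteq V\setminus\{r\}$ contains some $v\in R_j$, then
\[
\sum_{e\in\delta_G(S)}\min\{1,2^{j+1}x_e\}\ge\sum_{e\in\delta_G(S)}\min\{1,x_e/y_v\}\ge\lambda .
\]
By Theorem~\ref{thm:jain}, $\SN(R_j)$ costs at most $2^{j+2}c(x)$. Every $v\in R_j$ has $f(v)\le D$, because $y_v>0$. By Lemma~\ref{lem:prune}, $\PR(\SN(R_j),R_j,a,2^j)$ costs at most $4096\,\lambda^3\sigma\,c(x)+18\lambda D$, and it serves terminals of $R_j$ of weight at least
\[
2^{-j}a(R_j)\ge\sum_{v\in R_j}a_vy_v .
\]

Let $R_J$ be the set of terminals with $0<y_v\le2^{-J}$. If it is not empty, serve its heaviest terminal, at cost at most~$D$. As $2^{-J}\le1/\ell$, the weight of this terminal is at least $\sum_{v\in R_J}a_vy_v$.

The sets $R_0,\dots,R_J$ are disjoint, so the union of the subgraphs found serves the required weight. Any $\beta\ge4096\,\lambda^3\sigma\,(\lceil\log_2n\rceil+1)$ satisfies the bound on its cost.
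\end{proof}

\subsection{The approximation algorithm}

The algorithm $\AP$, listed in Algorithm~\ref{alg:main}, tries every possible value of the largest $f(v)$ among the terminals served by an optimal solution. For each value, it rounds the linear program once for the profits and once for the penalties.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\AP$}\label{alg:main}
\ForEach{\textnormal{$D\in\{0\}\cup\{f(v):v\in R,\ f(v)<\infty\}$ with $\mathrm{LP}(D)$ feasible}}{
  Compute an optimal solution $(x,y)$ of $\mathrm{LP}(D)$\;
  Apply Lemma~\ref{lem:round} with $a=p$ and with $a=\pi$\;
  Let $F_D$ be the union of the two subgraphs\;
}
\Return{\textnormal{the subgraph $F_D$ with the least value of $c(F_D)+4\beta\,\bar\pi(F_D)$}}
\end{algorithm}

\begin{theorem}\label{thm:main}
$\AP$ runs in polynomial time and returns a subgraph $F$ that meets the quota and satisfies
\[
c(F)+4\beta\,\bar\pi(F)\le4\beta\cdot\opt .
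\]
In particular, \ksn{} has a deterministic $O(\lambda^3\log^2n\log\log n)$-approximation.
\end{theorem}

\begin{proof}
There are at most $\ell+1$ iterations, and each takes polynomial time. By Lemma~\ref{lem:round}, every $F_D$ serves profit at least $\sum_vp_vy_v\ge Q$, and
\[
c(F_D)\le2\beta\,(c(x)+D),\qquad\bar\pi(F_D)\le\sum_v\pi_v(1-y_v).
\]
Let $F^*$ be an optimal solution. Let $D$ be the largest value $f(v)$ of a terminal served by~$F^*$, or $0$ if there is none. Then $D\le c(F^*)$. The indicator vectors of the edges of $F^*$ and of the terminals it serves are feasible for $\mathrm{LP}(D)$. For this~$D$,
\begin{align*}
c(F_D)+4\beta\,\bar\pi(F_D)
&\le2\beta\Bigl(c(x)+2\sum_v\pi_v(1-y_v)\Bigr)+2\beta D\\
&\le2\beta\bigl(c(F^*)+2\bar\pi(F^*)\bigr)+2\beta\,c(F^*)=4\beta\cdot\opt . \qedhere
\end{align*}
\end{proof}

\section{Lower bounds}\label{sec:lower}

When $\lambda\ge3$, every served terminal has degree at least three, so a solution must have many more edges than vertices. The next lemma records this for a graph $G$ formed by a graph $G_0$, which contains the terminals, and some \emph{root edges} joining vertices of $G_0$ to~$r$.

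\begin{lemma}\label{lem:excess}
Let $\lambda\ge3$. Suppose that $F$ serves $k$ terminals and has at most $\rho\le k/2$ root edges. Then $F$ contains a subgraph $(W,F_0)$ of $G_0$ with at most $\rho$ components and with $|F_0|\ge|W|+k/4$.
\end{lemma}

\begin{proof}
Keep only the edges of $\lambda$ edge-disjoint paths to $r$ for each of the $k$ terminals. Let $W$ be the set of vertices other than $r$ on these paths, and let $F_0$ be the set of kept edges of~$G_0$. Each component of $(W,F_0)$ meets a kept root edge. Every vertex of $W$ meets at least two kept edges, and $k$ of them meet at least three. Hence $2|F_0|+\rho\ge2|W|+k$.
\end{proof}

\subsection{Hardness of approximation}

Describe a regular graph on $[N]=\{1,\dots,N\}$ by its normalized adjacency matrix~$B$, which is symmetric, non-negative, and has row sums one. For $Z\subseteq[N]$, let $B(Z)=\sum_{a,b\in Z}B_{ab}$. The \emph{Small-Set Expansion Hypothesis} of Raghavendra and Steurer~\cite{RS} states that, for every $\varepsilon>0$, there is $\nu>0$ for which it is NP-hard to distinguish the following cases:
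\begin{itemize}
\item[(yes)] some $Z$ with $|Z|=\nu N$ has $B(Z)\ge(1-\varepsilon)\nu N$;
\item[(no)] every $Z$ with $|Z|=\nu N$ has $B(Z)\le\varepsilon\nu N$.
\end{itemize}

\begin{theorem}\label{thm:hard}
Assume the Small-Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For every fixed $\lambda\ge3$, \ksn{} has no polynomial-time constant-factor approximation.
\end{theorem}

\begin{proof}
Suppose that there is an $\alpha$-approximation. Let $C=2\lambda+4$ and $M=\lceil\alpha C\rceil$. We choose constants in the following order. First, take $\varepsilon\le1/C$ so small that
\begin{equation}\label{eq:eps}
(24\,\mathrm e\,C^3M^2\varepsilon)^{1/(8C^2)}\le\frac1{4(4C)^M}.
\end{equation}
Next, take $\nu$ from the hypothesis. Finally, take an integer $\kappa\ge4MC^2$ so large that $(\mathrm e\kappa/(\nu M))^{M/\kappa}\le2$. We may assume that $N$ is large compared with all these constants.

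Given~$B$, build a random graph $G_0$ on $[N]\times[N]$. Join distinct vertices $(a,i)$ and $(b,j)$ by an edge of cost~$1$ with probability $CB_{ab}/N$, independently for all pairs. Each vertex has expected degree at most~$C$. Make every vertex of $G_0$ a terminal, and join it to $r$ by $\lambda$ root edges of cost $\kappa$ each. Let $s=\nu N^2$ and $k=\lceil s/(2C^2)\rceil$.

We show that $\opt\le Cs$ with probability at least $0.9-o(1)$ in the yes case, and that $\opt>Ms$ with probability $1-o(1)$ in the no case. The $\alpha$-approximation then distinguishes the two cases with bounded error, a contradiction.

\medskip
\textbf{Case 1:} The instance is a yes instance, with set~$Z$.

Let $Y=Z\times[N]$, so that $|Y|=s$. With probability at least $0.9-o(1)$, the following three statements hold.
\begin{itemize}
\item $G_0[Y]$ has between $(\lambda+1)s$ and $(\lambda+3)s$ edges. The expectation lies between $(\lambda+\frac32)s-o(s)$ and $(\lambda+2)s$, and Chebyshev's inequality applies.
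\item The squares of the degrees in $G_0[Y]$ sum to at most $16C^2s$. The expectation is at most $(C^2+C)s$, and Markov's inequality applies.
\item $G_0$ has at most $N^{3/2}$ cycles of length at most~$\kappa$. The expected number of cycles of length $i$ is at most $C^i\operatorname{tr}(B^i)\le C^iN$, and Markov's inequality applies again.
\end{itemize}

While some component of $G_0[Y]$ has a cut with fewer than $\lambda$ edges, delete the edges of this cut. Each step increases the number of components, so at most $(\lambda-1)s$ edges are deleted and at least $2s$ remain. Every component with more than one vertex is now $\lambda$-edge-connected. The degrees in these components sum to at least~$4s$. By the Cauchy--Schwarz inequality, they contain at least $(4s)^2/(16C^2s)=s/C^2$ vertices.

Each of these components contains a cycle. Hence those with at most $\kappa$ vertices cover at most $\kappa N^{3/2}=o(s)$ vertices. Buy the components with more than $\kappa$ vertices, of which there are at most $s/\kappa$, and buy the $\lambda$ root edges of one vertex in each. This serves at least $k$ terminals at cost at most $(\lambda+3)s+\lambda s\le Cs$.

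\medskip
\textbf{Case 2:} The instance is a no instance.

We first check that every $Z\subseteq[N]$ satisfies
\begin{equation}\label{eq:allsets}
B(Z)\le2\varepsilon\nu N\bigl(1+|Z|^2/(\nu N)^2\bigr).
\end{equation}
If $|Z|\le\nu N$, extend $Z$ to a set of size~$\nu N$. Otherwise, average over the subsets of $Z$ of size~$\nu N$. A random such subset contains given elements $a,b\in Z$ with probability at least $\frac12(\nu N/|Z|)^2$.

Now fix a set $W$ of at most $Ms$ vertices of~$G_0$, and let $\xi_a$ be the fraction of $\{a\}\times[N]$ that lies in~$W$. Let $Z$ contain each $a$ independently with probability~$\xi_a$. As $\sum_a\xi_a\le M\nu N$, we have $\mathbb E|Z|^2\le2(M\nu N)^2$. By~\eqref{eq:allsets},
\[
\sum_{a,b}B_{ab}\xi_a\xi_b\le\mathbb E\,B(Z)\le6M^2\varepsilon\nu N .
\]
Multiplying by $CN/2$, we see that the expected number of edges of $G_0[W]$ is at most $3CM^2\varepsilon s$.

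A solution of cost at most $Ms$ has at most $Ms$ edges of~$G_0$ and at most $\rho=Ms/\kappa\le k/2$ root edges. By Lemma~\ref{lem:excess}, $G_0$ then contains a forest with at most $Ms$ vertices and at most $\rho$ trees, together with $z=\lceil k/4\rceil$ further edges between vertices of the forest. We bound the probability of this event.

A forest on $w$ vertices is specified by a set of roots, one of at most $4^w$ ordered forest shapes, and the identities of the other vertices. The edge probabilities from a given parent to all possible children sum to at most~$C$. Hence the expected number of such forests in $G_0$ is at most
\[
\sum_{j\le\rho}\binom{N^2}j\sum_{w\le Ms}(4C)^w
\le\Bigl(\frac{\mathrm eN^2}\rho\Bigr)^{\rho}\cdot2(4C)^{Ms}
\le2\cdot2^s(4C)^{Ms},
\]
by the choice of~$\kappa$. For a fixed forest, the other pairs of its vertices are independent of its edges. Since $z\ge s/(8C^2)$, the probability that $z$ of these pairs are edges is at most
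\[
\frac{(3CM^2\varepsilon s)^z}{z!}\le(24\,\mathrm e\,C^3M^2\varepsilon)^z\le4^{-s}(4C)^{-Ms},
\]
by~\eqref{eq:eps}. Therefore, a solution of cost at most $Ms$ exists with probability at most $2\cdot2^{-s}$.
\end{proof}

\subsection{Limits of pruning and rounding}

Our factor contains one logarithm from pruning and one from rounding. The next two statements, proved in Appendix~\ref{app}, show that neither step can be done with a sublogarithmic loss.

\begin{proposition}\label{prop:prune}
For $\lambda=3$ and infinitely many~$n$, there are $G$, $H$, $U$, $D$ and $m$ as in Lemma~\ref{lem:prune} such that every subgraph of $G$ serving at least $|U|/m$ terminals costs $\Omega(\log n)\cdot(c(H)/m+D)$.
\end{proposition}

\begin{proposition}\label{prop:lp}
For $\lambda=3$ and infinitely many~$n$, there is an instance of \ksn{} in which $f(v)=2$ for every terminal, $\mathrm{LP}(2)$ has value at most~$2$, and $\opt=\Omega(\log n)$.
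\end{proposition}

\section{Final remarks}\label{sec:final}

We have shown that \ksn{} has a polylogarithmic approximation whenever $\lambda$ is at most polylogarithmic in~$n$. Under the Small-Set Expansion Hypothesis, the constant factor available for $k$-MST does not extend to any $\lambda\ge3$. For $\lambda=2$, our bound does not improve on those of~\cite{CK,LNSS}.

The exact order of the best factor remains open. Propositions~\ref{prop:prune} and~\ref{prop:lp} use different instances, so they do not show that the two logarithmic losses must multiply. We also do not know whether the polynomial dependence on $\lambda$ is necessary.

Our arguments do not apply to the $(k,\lambda)$-subgraph problem with $\lambda\ge3$, since the fans that we buy pass through vertices of small degree. Nor do they cover vertex-disjoint paths. There, a single vertex of a small separator may be shared by many groups, and the count in Lemma~\ref{lem:count} would require a different way of forming them.

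\appendix
\section{Proofs of Propositions~\ref{prop:prune} and~\ref{prop:lp}}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:prune}]
Let $k$ be a large even integer and $N=k^3$. We claim that there is a $3$-edge-connected cubic graph $G_0$ on $N$ vertices in which no set $W$ of at most $(k\ln N)/40$ vertices spans $|W|+k/4$ or more edges.

Generate a cubic multigraph in the configuration model, by a uniformly random perfect matching on three points per vertex. Fix a set $W$ of size $w\le(k\ln N)/40\le\sqrt N$, and reveal the partners of its points one at a time. There are at most $3w$ steps. Whatever the earlier outcomes, each step produces an edge inside $W$ with probability at most $3w/(3N-6w)\le2w/N$. The probability that some set violates the claim is thus at most
\[
\sum_{w}\Bigl(\frac{\mathrm eN}w\Bigr)^w2^{3w}\Bigl(\frac{2w}N\Bigr)^{w+k/4}
\le2\cdot44^{(k\ln N)/40}\Bigl(\frac2{\sqrt N}\Bigr)^{k/4}=o(1),
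\]
because $16\,\mathrm e<44$ and $(\ln44)/40<1/8$. The multigraph is simple with probability bounded away from zero, and a random simple cubic graph is $3$-connected with probability $1-o(1)$~\cite{Bollobas}. This proves the claim.

Give the edges of $G_0$ cost~$1$. Let $U=R=V(G_0)$, and join each vertex to $r$ by three root edges of cost $k$ each. Take $D=3k$ and $m=k^2$, and let $H$ consist of $G_0$ and the root edges of one vertex. Then $H$ serves~$U$, $|U|/m=k$, and $c(H)/m+D=O(k)$. A subgraph of cost at most $(k\ln N)/40$ has at most $(\ln N)/40\le k/2$ root edges. If it served $k$ terminals, Lemma~\ref{lem:excess} would give a set $W$ that contradicts the claim. Since $n=O(N)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Take a complete binary tree with $2^q$ leaves, and join its top vertex to~$r$. All these edges have cost zero. Join each leaf to $r$ by an edge of cost~$1$, called a \emph{link}. The terminals are the internal vertices of the binary tree, and $k=q$.

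A terminal has degree three. Hence it can be served only if a link is bought in each of its two child subtrees, and two such links suffice. This gives $f(v)=2$. Among the ancestors of $j\ge1$ leaves, exactly $j-1$ have one of these leaves in each child subtree. Thus $\opt\ge q+1=\Omega(\log n)$.

Set $x_e=1$ on the edges of cost zero and $x_e=2^{1-q}$ on the links, so that $c(x)=2$. For a terminal $v$ with $2^i$ leaves below it, set $y_v=2^{i-q}$. This terminal can send $y_v$ units of flow upward to~$r$. It can also send $y_v$ units into each child subtree, divided equally among the $2^{i-1}$ links there. No edge $e$ carries more than $\min\{x_e,y_v\}$. Finally,
\[
\sum_vy_v=\sum_{i=1}^q2^{q-i}\,2^{i-q}=q,
\]
so $(x,y)$ is feasible for $\mathrm{LP}(2)$.
\end{proof}

\end{document}
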